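\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Sx}{\mathsf{S}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\sh}{\mathsf{w}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\title{\large \bf A BOUGEROL IDENTITY IN HIGHER RANK AND THE HECKMAN-OPDAM PROCESSES}
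\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the time-change form of Bougerol's identity to Brownian motion on $GL_N$, and to its analogue for every Dyson index $\beta>0$. At a fixed time, the squared singular values are distributed as the eigenvalues of a triangular matrix of exponential functionals of $N$ scalar Brownian motions, multiplied by an independent bidiagonal matrix of Gamma variables. This follows from an explicit positive kernel which intertwines the quantum Toda lattice with the hyperbolic Calogero-Sutherland system. The kernel writes Whittaker functions as positive mixtures of Heckman-Opdam functions and, up to Gamma factors, conversely. As a consequence, the heat kernels for all $\beta$ are negative moments of one functional of a Brownian bridge.
\end{abstract}

\section{Introduction}

Let $b$ and $\tilde b$ be independent standard Brownian motions and put $A_t=\int_0^te^{2b_s}ds$. Bougerol's identity \cite{Bougerol,ADY} says that, for \textit{fixed} $t$,
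\begin{align}\label{classical}
\sinh(b_t)\overset{\textnormal{law}}{=}\int_0^te^{b_s}d\tilde b_s\overset{\textnormal{law}}{=}\tilde b(A_t).
\end{align}
It has a geometric form, see Alili and Gruet \cite{AliliGruet} and the survey \cite{MatsumotoYor}. Fix $\theta>0$, give $b$ the drift $-\theta$, and let $\gamma$ be an independent Gamma variable with density $x^{\theta-1}e^{-x}/\Gamma(\theta)$. If $R$ is the diffusion with generator $\frac12\partial_r^2+\theta\coth(r)\partial_r$ started from $0$, then
\begin{align}\label{hyperbolic}
\cosh(R_t)\overset{\textnormal{law}}{=}\cosh(b_t)+\gamma\, e^{-b_t}A_t .
\end{align}
For integer $2\theta$, the process $R$ is the radial part of Brownian motion in hyperbolic space of dimension $2\theta+1$. The time-change in (\ref{classical}) is what replaces its $2\theta$ horizontal stochastic integrals by the single variable $\gamma A_t$. In this form the identity ties hyperbolic Brownian motion to exponential functionals, and it leads to Gruet's formula \cite{Gruet,Demni} for the heat kernel in all dimensions at once.

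Yor's program of finding higher dimensional versions of (\ref{classical}) is recounted by Assiotis in \cite{Assiotis}. Following the matrix Dufresne identity of Rider and Valk\'o \cite{RiderValko}, that paper proves a Hermitian version of the first equality, with $e^{b_t}$ replaced by a Brownian motion $\bs M_t$ on $GL_N(\mathbb C)$. It also points out that the second equality, the time-change, has no evident matrix analogue. Indeed, for $N\ge3$ the horizontal coordinates of $\bs M_t$ contain iterated stochastic integrals, and they are not Gaussian given the vertical ones.

We show here that (\ref{hyperbolic}) nevertheless extends to all $N$ and all $\theta>0$. The place of $A_t$ is taken by the partition functions of the O'Connell-Yor polymer \cite{OConnellYor}, and all of the remaining noise is replaced by $N-1$ independent Gamma variables.

We first describe the two sides of the identity. Fix $N\ge2$ and $\theta>0$; the Dyson index is $\beta=2\theta$. Let $\Ch=\{x\in\R^N:x_1>\dots>x_N\}$ and
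\begin{align*}
\rho_i=\frac\theta2(N+1-2i),\qquad \delta(x)=\prod_{i<j}\Big|2\sinh\frac{x_i-x_j}2\Big|^{2\theta},\qquad c_\theta=\prod_{k=1}^N\frac{\Gamma(\theta)}{\Gamma(k\theta)}.
\end{align*}
The \textit{Heckman-Opdam process} \cite{SchapiraProcess}, or multiplicative Dyson Brownian motion, is the diffusion in $\overline\Ch$ given by
\begin{align}\label{HOprocess}
dX_i(t)=dW_i(t)+\frac\theta2\sum_{j\ne i}\coth\Big(\frac{X_i(t)-X_j(t)}2\Big)dt,\qquad 1\le i\le N,
\end{align}
with independent standard Brownian motions $W_i$. We write $P_t$ for its semigroup. Started from the origin, $X(t)$ has a density $p^\theta_t(x)\delta(x)$ on $\Ch$, where the \textit{heat kernel} $p_t^\theta$ is smooth and symmetric on $\R^N$. For $\theta=\frac12,1,2$, the $e^{X_i(t)}$ are the squared singular values of a suitably normalized Brownian motion on $GL_N$ over the real numbers, the complex numbers and the quaternions respectively. For $\theta=1$ this is the matrix $\bs M^{(0)}_{t/2}$ of \cite{Assiotis}.

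On the other side, to a continuous path $B$ in $\R^N$ with $B(0)=0$ we attach the upper triangular matrix $\bs U_t$ with entries
\begin{align}\label{polymer}
(\bs U_t)_{ij}=\int_{0=s_j<s_{j-1}<\dots<s_i<s_{i-1}=t}\exp\Big(\sum_{k=i}^j\big(B_k(s_{k-1})-B_k(s_k)\big)\Big)ds_i\cdots ds_{j-1}
\end{align}
for $i<j$, and $(\bs U_t)_{ii}=e^{B_i(t)}$. For $\gamma\in\R^{N-1}$, let $\bs L(\gamma)$ be the lower bidiagonal matrix with ones on the diagonal and $\gamma_k$ in position $(k+1,k)$. Throughout, $\bs L$ denotes $\bs L(\gamma)$ with
\begin{align*}
\gamma_k\sim\textnormal{Gamma}(k\theta),\qquad 1\le k\le N-1,
\end{align*}
these variables being independent of each other and of everything else. If a matrix $\bs H$ has distinct positive eigenvalues, $\log\spec(\bs H)\in\Ch$ is the vector of their logarithms. Our first result is the following.

\begin{thm}\label{BougerolTheorem}
Let $B$ be a standard Brownian motion in $\R^N$ with drift $-\rho$, and let $X$ start from the origin. For fixed $t>0$, the matrix $\bs U_t\bs L$ has distinct positive eigenvalues and
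\begin{align}\label{mainidentity}
X(t)\overset{\textnormal{law}}{=}\log\spec(\bs U_t\bs L).
\end{align}
\end{thm}

\begin{rmk}
For $N=2$, divide the trace of $\bs U_{2t}\bs L$ by twice the square root of its determinant and reverse time in the integral. The result is (\ref{hyperbolic}). For general $N$ and $t\to0$, a diagonal conjugation turns $(\bs U_t\bs L-\bs I)/\sqrt t$ into a matrix converging in law to the tridiagonal model of Dumitriu and Edelman \cite{DumitriuEdelman} for the Gaussian $\beta$-ensemble.
\end{rmk}

Theorem \ref{BougerolTheorem} is the average of a finer identity, which connects two quantum integrable systems. The generator of (\ref{HOprocess}) is conjugate to the hyperbolic Calogero-Sutherland Hamiltonian. Its eigenfunctions are the \textit{Heckman-Opdam hypergeometric functions} $F_\lambda$, $\lambda\in\mathbb C^N$, with eigenvalue $\frac12(\langle\lambda,\lambda\rangle-|\rho|^2)$ and normalization $F_\lambda(0)=1$; here $\langle\cdot,\cdot\rangle$ is bilinear. By a theorem of O'Connell \cite{OConnellToda}, the matrix $\bs U_t$ is instead governed by the quantum Toda lattice, whose eigenfunctions are the \textit{Whittaker functions}.

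To define these, let $\tau_{k,j}(\bs U)$, for $1\le j\le k\le N$, be the minor of $\bs U$ with rows $1,\dots,j$ and columns $k-j+1,\dots,k$, and put $\tau_{k,0}=1$. Let $\cP$ be the set of upper triangular matrices with all $\tau_{k,j}>0$. The variables $z_{k,j}=\log(\tau_{k,j}/\tau_{k,j-1})$ identify $\cP$ with $\R^{N(N+1)/2}$. We set
\begin{align*}
\sh(\bs U)&=(z_{N,1},\dots,z_{N,N}),\qquad \dg(\bs U)=(\log U_{11},\dots,\log U_{NN}),\\
\cE(\bs U)&=\sum_{1\le j\le k<N}\big(e^{z_{k,j}-z_{k+1,j}}+e^{z_{k+1,j+1}-z_{k,j}}\big).
\end{align*}
Let $m$ be Lebesgue measure in the variables $z_{k,j}$. On $\cP_w=\{\sh=w\}$ we use the measure $dm_w=\prod_{j\le k<N}dz_{k,j}$, and on $\cP^x=\{\dg=x\}$ the measure $dm^x=\prod_{j<k\le N}dz_{k,j}$. Since $\sum_jz_{k,j}=\dg_1+\dots+\dg_k$, we have $dm=dm_w\,dw=dm^x\,dx$. The Whittaker function is given by Givental's integral \cite{Givental,OConnellToda},
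\begin{align}\label{Givental}
\psi_\lambda(w)=\int_{\cP_w}e^{\langle\lambda,\dg(\bs U)\rangle-\cE(\bs U)}dm_w(\bs U),
\end{align}
which converges for all $\lambda\in\mathbb C^N$ and is symmetric in $\lambda$. In particular $\psi_{-\rho}=\psi_\rho$, so that
\begin{align*}
d\sigma_w=\psi_\rho(w)^{-1}e^{-\langle\rho,\dg\rangle-\cE}dm_w
\end{align*}
is a probability measure on $\cP_w$. We write $Q_t$ for the semigroup of the \textit{Whittaker process}, the diffusion in $\R^N$ with generator $\frac12\Delta+\nabla\log\psi_\rho\cdot\nabla$.

The link between the two systems is a Krylov determinant. With $\bs e=(0,\dots,0,1)^T$, put
\begin{align}\label{kappa}
\kappa(\bs U)=\frac{\det\big(\bs U^{N-1}\bs e,\dots,\bs U\bs e,\bs e\big)}{\det(\bs U)^{(N-1)/2}} .
\end{align}
This function is positive on $\cP$ and does not depend on $\theta$. Finally, let $\cP^+=\{\bs U\in\cP:\dg(\bs U)\in\Ch\}$ and $\cP_w^+=\cP_w\cap\cP^+$.

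\begin{thm}\label{IntertwiningTheorem}
For every $\theta>0$, $w\in\R^N$ and $\lambda\in\mathbb C^N$,
\begin{align}\label{WhittakerFromHO}
\psi_\lambda(w)=c_\theta\int_{\cP_w^+}F_\lambda\big(\dg(\bs U)\big)\,\delta\big(\dg(\bs U)\big)\,\kappa(\bs U)^{-\theta}e^{-\cE(\bs U)}dm_w(\bs U).
\end{align}
Moreover, let $\Lambda(w,\cdot)$ be the law of $\log\spec(\bs U\bs L)$ when $\bs U$ has law $\sigma_w$. Then
\begin{align}\label{intertwining}
\Lambda F_\lambda=\frac{\psi_\lambda}{\psi_\rho}\qquad\textnormal{and}\qquad Q_t\Lambda=\Lambda P_t\quad\textnormal{for all }t\ge0 .
\end{align}
\end{thm}

Formula (\ref{WhittakerFromHO}) is a one-parameter deformation of (\ref{Givental}), in which the exponential becomes a Heckman-Opdam function. The same kernel also works in the opposite direction. Put
\begin{align*}
\G(\lambda)=\prod_{i\ne j}\Gamma(\theta+\lambda_i-\lambda_j).
\end{align*}

\begin{thm}\label{ConverseTheorem}
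Let $x\in\overline\Ch$ and suppose that $|\Re(\lambda_i-\lambda_j)|<\theta$ for all $i,j$. Then, with an absolutely convergent integral,
\begin{align}\label{HOFromWhittaker}
c_\theta\,\G(\lambda)F_\lambda(x)=\int_{\cP^x}\psi_\lambda\big(\sh(\bs U)\big)\,\kappa(\bs U)^{-\theta}e^{-\cE(\bs U)}dm^x(\bs U).
\end{align}
\end{thm}

Next comes the higher rank version of Gruet's formula. The case $\theta=\frac12$ is the heat kernel of the space of real positive definite matrices. We need the Sklyanin density and the function which plays the role of the Hartman-Watson density in \cite{OConnellToda},
\begin{align*}
s(\xi)=\frac1{(2\pi)^NN!}\prod_{j\ne k}\frac1{\Gamma(\ii\xi_j-\ii\xi_k)},\qquad \vartheta_t(w)=\int_{\R^N}e^{-t|\xi|^2/2}\psi_{\ii\xi}(w)s(\xi)d\xi .
\end{align*}
Both are nonnegative.

\begin{thm}\label{HeatTheorem}
For all $\theta>0$, $t>0$ and $x\in\overline\Ch$,
\begin{align}
p_t^\theta(x)&=c_\theta\,e^{-t|\rho|^2/2}\,\frac{e^{-|x|^2/2t}}{(2\pi t)^{N/2}}\;\E\big[\kappa(\bs U_t)^{-\theta}\,\big|\,B(t)=x\big]\label{heatbridge}\\
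&=c_\theta\,e^{-t|\rho|^2/2}\int_{\cP^x}\vartheta_t\big(\sh(\bs U)\big)\,\kappa(\bs U)^{-\theta}e^{-\cE(\bs U)}dm^x(\bs U),\label{heatintegral}
\end{align}
where the expectation is over a standard Brownian bridge from $0$ to $x$. Consequently, $\theta\mapsto c_\theta^{-1}e^{t|\rho|^2/2}p_t^\theta(x)$ is log-convex on $(0,\infty)$, and $x\mapsto e^{|x|^2/2t}p_t^\theta(x)$ is log-concave on $\R^N$.
\end{thm}

Thus the heat kernels for all Dyson indices, taken together, form the Mellin transform of one random variable. At $\theta=1$ the heat kernel is elementary, and (\ref{heatbridge}) becomes
\begin{align*}
\E\big[\kappa(\bs U_t)^{-1}\,\big|\,B(t)=x\big]=\prod_{i<j}\frac{x_i-x_j}{2t\sinh\frac{x_i-x_j}2}.
\end{align*}
For $N=2$ this is the classical relation $\E[e^{b_t}/A_t\,|\,b_t=r]=r/(t\sinh r)$.

Our last statement concerns the conjecture that $\lambda\mapsto F_\lambda(x)F_\lambda(y)$ is a positive mixture of the functions $\lambda\mapsto F_\lambda(v)$, or in other words that the product of two invariant random matrices makes sense for every $\beta$ (see \cite{GorinMarcus}). We do not prove this conjecture. We obtain it after multiplication by a factor which does not depend on $x$ and $y$.

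\begin{cor}\label{ProductCorollary}
For all $\theta>0$ and $x,y\in\overline\Ch$ there is a probability measure $\pi_{x,y}$ on $\Ch$ such that, for all $\lambda\in\ii\R^N$,
\begin{align*}
\frac{\G(\lambda)^2}{\G(0)^2}\,\frac{F_\lambda(x)}{F_0(x)}\,\frac{F_\lambda(y)}{F_0(y)}=\int_\Ch\frac{F_\lambda(v)}{F_0(v)}\,\pi_{x,y}(dv).
\end{align*}
\end{cor}

Let us compare these results with earlier work. Whittaker functions are known to be limits of Heckman-Opdam functions as $\theta\to\infty$, by Shimeno \cite{Shimeno}. Theorems \ref{IntertwiningTheorem} and \ref{ConverseTheorem} are exact relations at each finite $\theta$. For $N=2$ they reduce to classical integrals of Legendre and Macdonald functions, and a formula for the two-particle Ruijsenaars wave functions in terms of relativistic Whittaker functions is given in \cite{DKKSS}. To our knowledge the results are new for $N\ge3$. Over a $p$-adic field, the counterpart of the positivity in (\ref{WhittakerFromHO}) is that of the Kostka-Foulkes polynomials \cite{LascouxSchutzenberger}.

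The proofs rest on one change of variables for totally nonnegative Hessenberg matrices, Proposition \ref{changeofvariables} below. It is modelled on the passage from a Jacobi matrix to its spectral measure in \cite{DumitriuEdelman}. A Hessenberg matrix is far from being determined by its spectral measure, and the point is that the additional data form a totally positive triangular matrix with the same $\sh$. We borrow three further ideas. The expression of $\cE$ through minors is the potential of Berenstein and Kazhdan \cite{BerensteinKazhdan}. Varying the spectral weights by a unipotent conjugation is the mechanism of the full Kostant-Toda lattice \cite{EFS}. Finally, powers of a Krylov determinant carry the coupling constant in matrix models of the Calogero system \cite{Polychronakos}.

\section{Preliminaries, Auxiliary results and Proofs of Theorems}

We first list the known facts that we use.

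\paragraph{Heckman-Opdam functions.} Our $F_\lambda(x)$ is the function of type $A_{N-1}$, evaluated at the projections of $\lambda$ and $x$ onto the hyperplane of zero sum, times $\exp(\frac1N\sum_i\lambda_i\sum_jx_j)$. For (H1) and (H2) see \cite{Opdam,SchapiraHeat,SchapiraProcess}.

\begin{enumerate}[(H1)]
\item $F_\lambda(x)$ is entire in $\lambda$, smooth in $x$ and symmetric in each. It is positive for real $\lambda$. Also $F_\lambda(-x)=F_{-\lambda}(x)$, $|F_\lambda|\le F_{\Re\lambda}$ and $F_0\le1$.

\item If $g$ is smooth, symmetric and compactly supported, then $\hat g(\xi)=\int_\Ch gF_{-\ii\xi}\,\delta\,dx$ is rapidly decreasing on $\R^N$, and
\begin{align}\label{inversion}
g(x)=c_\theta^2\int_{\R^N}\hat g(\xi)F_{\ii\xi}(x)\G(\ii\xi)s(\xi)d\xi .
\end{align}
The density $\G(\ii\xi)s(\xi)$ grows at most polynomially. Hence a finite measure on $\overline\Ch$ is determined by the integrals of the $F_{\ii\xi}$, $\xi\in\R^N$. Moreover $P_tF_{\ii\xi}=e^{-t(|\xi|^2+|\rho|^2)/2}F_{\ii\xi}$, and $p_t^\theta$ is given by (\ref{inversion}) with $e^{-t(|\xi|^2+|\rho|^2)/2}$ in place of $\hat g(\xi)$.

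\item Write $\Omega^{(N)}_\mu=F_{\mu-\rho}$, and $\Omega^{(1)}_\mu(x)=e^{\mu x}$. Let $x\in\Ch$, let $q$ have the Dirichlet$(\theta,\dots,\theta)$ law, and let $e^{-x'_1},\dots,e^{-x'_{N-1}}$ be the zeros of $\zeta\mapsto\sum_iq_i/(\zeta-e^{-x_i})$. Then
\begin{align}\label{branching}
\Omega^{(N)}_\mu(x)=\E\Big[e^{\mu_N(\sum_ix_i-\sum_jx_j')}\,\Omega^{(N-1)}_{(\mu_1,\dots,\mu_{N-1})}(x')\Big].
\end{align}
\end{enumerate}
The zeros in (H3) have the Dixon-Anderson density \cite[Chapter 4]{Forrester}. So (\ref{branching}) is the recursive interlacing integral for $F_{-\mu+\rho}(-x)=\Omega_\mu^{(N)}(x)$; see \cite{OkounkovOlshanski} for Jack polynomials, and \cite{BorodinGorin}, \cite[Theorem 2.1]{AmriBedhiafi} and \cite{CherepanovKhoroshkin} for general $\mu$.

\paragraph{Whittaker functions.}
\begin{enumerate}[(W1)]
\item We have $\bs U_t\in\cP$ for $t>0$, and the $z_{k,j}(\bs U_t)$ are the output of the geometric RSK correspondence applied to $B$; see \cite{BBO} and \cite[Section 3]{OConnellRSK}. Let $B$ be a Brownian motion with drift $-\rho$. By \cite[Theorem 3.1]{OConnellToda}, $\sh(\bs U_t)$ has density $e^{-t|\rho|^2/2}\psi_\rho\vartheta_t$, and the conditional law of $\bs U_t$ given $\sh(\bs U_t)=w$ is $\sigma_w$. The Whittaker process does not explode, and $\psi_\lambda/\psi_\rho$ is an eigenfunction of its generator with eigenvalue $\frac12(\langle\lambda,\lambda\rangle-|\rho|^2)$.

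\item The transform $\phi\mapsto\int\phi(w)\psi_{-\ii\xi}(w)dw$ extends from compactly supported functions to a unitary map of $L^2(\R^N,dw)$ onto the symmetric functions in $L^2(\R^N,s(\xi)d\xi)$; see \cite{STS,Kozlowski}.

\item For $w,w'\in\R^N$, the product of $\psi_\lambda(w)/\psi_0(w)$ and $\psi_\lambda(w')/\psi_0(w')$ is the integral of $\psi_\lambda/\psi_0$ against a probability kernel which does not depend on $\lambda$; see \cite[Section 6]{OConnellToda}.
\end{enumerate}

\paragraph{Total positivity.} Every $\bs U\in\cP$ has nonnegative minors and positive entries on and above the diagonal; see \cite{BFZ} or the bidiagonal factorization in \cite[Proposition 2.1]{OConnellRSK}. Let
\begin{align*}
\cH=\big\{\bs U\bs L(\gamma):\bs U\in\cP,\ \gamma\in(0,\infty)^{N-1}\big\}.
\end{align*}
A matrix $\bs H=\bs U\bs L(\gamma)$ is \textit{Hessenberg}, meaning that $H_{ij}=0$ for $i>j+1$. We denote its subdiagonal entries by
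\begin{align}\label{subdiagonal}
h_k=H_{k+1,k}=U_{k+1,k+1}\gamma_k .
\end{align}
Conversely, solving for the columns from last to first, a Hessenberg matrix with nonzero trailing principal minors has a unique factorization $\bs U\bs L(\gamma)$ with $\bs U$ upper triangular, and the factors depend smoothly on it. So $\cH$ is an open set of Hessenberg matrices, with coordinates $(\bs U,\gamma)$.

Each $\bs H\in\cH$ is nonsingular and totally nonnegative, with positive entries next to the diagonal. It is therefore oscillatory, and the theory of Gantmacher and Krein \cite[Chapter II]{GantmacherKrein} gives the following.
\begin{enumerate}[(T1)]
\item The eigenvalues of $\bs H$ satisfy $a_1>\dots>a_N>0$, and they strictly interlace with those of its leading $(N-1)\times(N-1)$ block.
\item The matrix whose columns are the eigenvectors of $\bs H$, in this order, has nonzero leading principal minors.
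\end{enumerate}
We define the \textit{weights} $q_i$ of a matrix $\bs H$ with eigenvalues $a_1>\dots>a_N$ by
\begin{align}\label{weights}
\bs e^T(\zeta-\bs H)^{-1}\bs e=\sum_{i=1}^N\frac{q_i}{\zeta-a_i}.
\end{align}
By Cramer's rule the left side is the ratio of the characteristic polynomials of the leading block and of $\bs H$. So for $\bs H\in\cH$, (T1) shows that $q$ lies in the open simplex $\Sx=\{q\in(0,\infty)^N:\sum_iq_i=1\}$. We equip $\Sx$ with $dq=dq_1\cdots dq_{N-1}$.

\medskip

We can now state the auxiliary results, which are proved in Section \ref{auxiliary}. Let $\cN$ be the group of lower triangular matrices with unit diagonal, and let $\chi(\bs n)=\sum_kn_{k+1,k}$. This is a homomorphism from $\cN$ to $\R$. The first lemma goes back to \cite{BerensteinKazhdan}; we include a proof in our conventions.

\begin{lem}\label{potential}
There is a function $f$, defined on all $N\times N$ matrices with $\tau_{N,1},\dots,\tau_{N,N}\ne0$, such that $f=\cE$ on $\cP$ and, for $\bs n,\bs n'\in\cN$,
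\begin{align*}
\tau_{N,j}(\bs n\bs M\bs n')=\tau_{N,j}(\bs M),\qquad f(\bs n\bs M\bs n')=\chi(\bs n)+f(\bs M)+\chi(\bs n').
\end{align*}
\end{lem}

\begin{lem}\label{Krylov}
The numerator of (\ref{kappa}) is a sum of products of minors of $\bs U$, and it is positive on $\cP$. For fixed $t$, the function $B\mapsto\log\kappa(\bs U_t)$ is convex and Lipschitz for the supremum norm on $[0,t]$.
\end{lem}

The following change of variables is the heart of the paper. We write $\Delta_N(a)=\prod_{i<j}(a_i-a_j)$.

\begin{prop}\label{changeofvariables}
Every $\bs H=\bs U\bs L(\gamma)\in\cH$ is conjugate under $\cN$ to a unique upper triangular matrix $\bs T$ with decreasing diagonal. The map $\bs H\mapsto(\bs T,q)$ is a diffeomorphism of $\cH$ onto $\cP^+\times\Sx$, and
\begin{gather}
\sh(\bs T)=\sh(\bs U),\qquad \cE(\bs T)=\cE(\bs U)+\sum_{k=1}^{N-1}\gamma_k,\label{conserved}\\
\prod_{k=1}^{N-1}h_k^k=\frac{\Delta_N(a)^2\prod_{i=1}^Nq_i}{\det(\bs T^{N-1}\bs e,\dots,\bs T\bs e,\bs e)}.\label{productformula}
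\end{gather}
For every $w\in\R^N$, its restriction to $\{\sh=w\}$ satisfies
\begin{align}\label{Jacobian}
dm_w(\bs U)\prod_{k=1}^{N-1}\frac{d\gamma_k}{\gamma_k}=dm_w(\bs T)\,\frac{dq}{q_1\cdots q_N}.
\end{align}
\end{prop}

Nothing in this proposition involves $\theta$. Our choice of the drift and of the Gamma parameters is the one for which the density factorizes in the new variables.

\begin{prop}\label{independence}
Let $\bs U$ have law $\sigma_w$ and let $(\bs T,q)$ correspond to $\bs U\bs L$. Then $\bs T$ and $q$ are independent, $q$ has the Dirichlet$(\theta,\dots,\theta)$ law, and the law of $\bs T$ on $\cP_w^+$ is
\begin{align}\label{lawofT}
\frac{c_\theta}{\psi_\rho(w)}\,\delta\big(\dg(\bs T)\big)\,\kappa(\bs T)^{-\theta}e^{-\cE(\bs T)}dm_w(\bs T).
\end{align}
\end{prop}

With these results in hand, we turn to the theorems.

\begin{proof}[Proof of Theorem \ref{IntertwiningTheorem}]
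We show by induction on $N$ that, for $\bs U$ with law $\sigma_w$ and $\mu\in\R^N$,
\begin{align}\label{induction}
\E\,\Omega^{(N)}_\mu\big(\log\spec(\bs U\bs L)\big)=\E\,e^{\langle\mu,\dg(\bs U)\rangle}.
\end{align}
For $N=1$ there is nothing to prove. For $N\ge2$, let $\bs U'$ and $\bs L'$ be the leading $(N-1)\times(N-1)$ blocks, and put $x=\log\spec(\bs U\bs L)$ and $x'=\log\spec(\bs U'\bs L')$.

The matrix $(\bs U\bs L)^{-1}=\bs L^{-1}\bs U^{-1}$ is a lower triangular matrix times an upper triangular one, so its leading block is $(\bs U'\bs L')^{-1}$. It has the same spectral projections as $\bs U\bs L$. By Cramer's rule, the $e^{-x'_j}$ are therefore the zeros of $\sum_iq_i/(\zeta-e^{-x_i})$. By Proposition \ref{independence}, $q$ is Dirichlet and independent of $x=\dg(\bs T)$. Also $e^{\sum_ix_i-\sum_jx'_j}=U_{NN}$. Thus (\ref{branching}) gives
\begin{align*}
\E\,\Omega^{(N)}_\mu(x)=\E\Big[U_{NN}^{\mu_N}\,\Omega^{(N-1)}_{(\mu_1,\dots,\mu_{N-1})}\big(\log\spec(\bs U'\bs L')\big)\Big].
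\end{align*}
Now condition on $w'=(z_{N-1,1},\dots,z_{N-1,N-1})$. This fixes $U_{NN}$, $\det\bs U'$ and $\cE(\bs U)-\cE(\bs U')$. The vector $(\rho_1,\dots,\rho_{N-1})$ differs from the vector $\rho$ in dimension $N-1$ by $(\frac\theta2,\dots,\frac\theta2)$. Hence the conditional law of $\bs U'$ is the measure $\sigma_{w'}$ in dimension $N-1$. The induction hypothesis now gives (\ref{induction}).

By (\ref{Givental}), the right side of (\ref{induction}) equals $\psi_{\mu-\rho}(w)/\psi_\rho(w)$. So $\Lambda F_\lambda=\psi_\lambda/\psi_\rho$ for real $\lambda$. The bound $|F_\lambda|\le F_{\Re\lambda}$ shows that $\Lambda F_\lambda$ is entire, so this holds for all $\lambda\in\mathbb C^N$. Since $\Lambda(w,\cdot)$ is the image of (\ref{lawofT}) under $\dg$, we obtain (\ref{WhittakerFromHO}).

Finally, let $\xi\in\R^N$. The eigenfunction $\psi_{\ii\xi}/\psi_\rho=\Lambda F_{\ii\xi}$ is bounded by $1$. By It\^o's formula, (W1) and (H2),
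\begin{align*}
Q_t\Lambda F_{\ii\xi}=e^{-t(|\xi|^2+|\rho|^2)/2}\Lambda F_{\ii\xi}=\Lambda P_tF_{\ii\xi}.
\end{align*}
By (H2), the probability measures $Q_t\Lambda(w,\cdot)$ and $\Lambda P_t(w,\cdot)$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BougerolTheorem}]
We have $\bs U_t\bs L\in\cH$, so its eigenvalues are distinct and positive. By (W1), the law of $\bs U_t$ is a mixture of the measures $\sigma_w$, and $\dg(\bs U_t)=B(t)$. We saw that (\ref{induction}) holds for complex $\mu$. Averaging it over $w$, with $\mu=\rho+\ii\xi$, we get
\begin{align*}
\E\,F_{\ii\xi}\big(\log\spec(\bs U_t\bs L)\big)=\E\,e^{\langle\rho+\ii\xi,B(t)\rangle}=e^{-t(|\xi|^2+|\rho|^2)/2}=\E\,F_{\ii\xi}(X(t)).
\end{align*}
The theorem follows from (H2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ConverseTheorem}]
Denote the right side of (\ref{HOFromWhittaker}) by $J_\lambda(x)$. We first treat imaginary $\lambda$ and almost every $x$. Let $g\ge0$ be smooth with compact support in $\Ch$, extended symmetrically, and put $\phi=\psi_\rho\,\Lambda g\ge0$. Applying $\Lambda$ to (\ref{inversion}) and using (\ref{intertwining}), we find
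\begin{align*}
\phi(w)=\int_{\R^N}\varphi(\xi)\psi_{\ii\xi}(w)s(\xi)d\xi,\qquad\textnormal{where }\ \varphi(\xi)=c_\theta^2\,\G(\ii\xi)\hat g(\xi).
\end{align*}
The function $\varphi$ is symmetric, bounded and integrable for $s(\xi)d\xi$, hence also square integrable. By (W2), $\phi$ belongs to $L^2(\R^N)$ and has Whittaker transform $\varphi$.

Put $Z_t=\int e^{-t|\xi|^2/2}s(\xi)d\xi$. Unitarity gives $\int\phi\,\vartheta_t\,dw\le\|\varphi\|_\infty Z_t$. As $t\to\infty$, the probability measures $Z_t^{-1}e^{-t|\xi|^2/2}s(\xi)d\xi$ concentrate at $0$, so $\vartheta_t/Z_t\to\psi_0$ pointwise. Since $\vartheta_t\ge0$, Fatou's lemma gives $\int\phi\,\psi_0\,dw<\infty$. As $|\psi_{\ii\xi}|\le\psi_0$, the Whittaker transform of $\phi$ is then an absolutely convergent integral, continuous in $\xi$, and it equals $\varphi(\xi)$ for every $\xi$. By (\ref{lawofT}) and $dm_w\,dw=dm^x\,dx$, this reads
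\begin{align*}
c_\theta\int_\Ch g(x)J_{-\ii\xi}(x)\delta(x)dx=c_\theta^2\,\G(\ii\xi)\int_\Ch g(x)F_{-\ii\xi}(x)\delta(x)dx .
\end{align*}
Since $\G$ is even and $g$ is arbitrary, for each imaginary $\lambda$ the identity (\ref{HOFromWhittaker}) holds for almost every $x\in\Ch$.

Next we show that $J_\lambda$ is continuous at each $x^0\in\overline\Ch$. For $\|x-x^0\|_\infty\le1$ let $\bs D=\diag(e^{x_i-x^0_i})$, and let $\bs S=\diag(e^{-2},e^{-4},\dots,e^{-2N})$. The maps $\bs U\mapsto\bs D\bs U$ and $\bs U\mapsto\bs S\bs U\bs S^{-1}$ translate $z_{k,j}$ by $x_j-x_j^0$ and by $2(k-2j+1)$ respectively. The first sends $m^{x^0}$ to $m^x$, and the second preserves $m^{x^0}$. Thus $J_\lambda(x)$ is an integral over $\cP^{x^0}$, whose integrand, evaluated at $\bs D\bs U$, is continuous in $x$. Fatou's lemma and the previous paragraph give $J_0(x^0)<\infty$. Furthermore,
\begin{align*}
\cE(\bs D\bs U)\ge e^{-2}\cE(\bs U)=\cE(\bs S\bs U\bs S^{-1})\qquad\textnormal{for all }\bs U\in\cP,
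\end{align*}
and hence $\psi_0(\sh(\bs D\bs U))\le\psi_0(\sh(\bs S\bs U\bs S^{-1}))$ by (\ref{Givental}). Both maps multiply every minor by a factor bounded away from $0$ and $\infty$. So by Lemma \ref{Krylov}, $\kappa(\bs D\bs U)$ is at least a constant times $\kappa(\bs S\bs U\bs S^{-1})$. For imaginary $\lambda$, the integrand is therefore dominated by a constant times the integrand of $J_0(x^0)$ at $\bs S\bs U\bs S^{-1}$. Dominated convergence gives continuity, and (\ref{HOFromWhittaker}) holds on all of $\overline\Ch$.

Finally, by (\ref{Givental}), $J_\lambda(x)=\int e^{\langle\lambda,y\rangle}\nu_x(dy)$ for a finite positive measure $\nu_x$ on $\R^N$. We have shown that its Fourier transform extends holomorphically to the tube $|\Re(\lambda_i-\lambda_j)|<\theta$. By the standard theorem on analytic characteristic functions, applied along each real direction, the integral converges in this tube and equals the extension.
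\end{proof}

\begin{proof}[Proof of Theorem \ref{HeatTheorem}]
The measure (\ref{lawofT}) has density $c_\theta\mathbf 1_{\{\dg\in\Ch\}}\delta(\dg)\kappa^{-\theta}e^{\langle\rho,\dg\rangle}$ with respect to $\sigma_w$, and this expression does not involve $w$. So by (W1) and Theorem \ref{BougerolTheorem}, for $B$ with drift $-\rho$ and measurable $g\ge0$,
\begin{align*}
\E\,g(X(t))=c_\theta\,\E\Big[\mathbf 1_{\{B(t)\in\Ch\}}\,g(B(t))\,\delta(B(t))\,e^{\langle\rho,B(t)\rangle}\kappa(\bs U_t)^{-\theta}\Big].
\end{align*}
Conditioning on $B(t)$ gives (\ref{heatbridge}) for almost every $x\in\Ch$. Realize the bridge as $B^0(r)+rx/t$, $0\le r\le t$, where $B^0$ is a bridge from $0$ to $0$. The supremum of $|B^0|$ has all exponential moments. By the Lipschitz bound of Lemma \ref{Krylov}, the expectation in (\ref{heatbridge}) is thus finite and continuous in $x$, and (\ref{heatbridge}) holds on $\overline\Ch$.

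To get (\ref{heatintegral}), insert (\ref{HOFromWhittaker}) into the formula for $p_t^\theta$ in (H2). Fubini's theorem applies because $J_0(x)<\infty$.

Log-convexity in $\theta$ is H\"older's inequality in (\ref{heatbridge}). For log-concavity, Lemma \ref{Krylov} shows that $\kappa(\bs U_t)^{-\theta}$ is jointly log-concave in $(B^0,x)$. Replace $B^0$ by a piecewise linear interpolation, which is a finite dimensional Gaussian vector. By Pr\'ekopa's theorem \cite{Prekopa} the expectation is then log-concave in $x$, and this survives the limit of vanishing mesh by dominated convergence. So the smooth symmetric function $\log p_t^\theta(x)+|x|^2/2t$ has negative semidefinite Hessian on $\Ch$. By symmetry and continuity the same holds on $\R^N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ProductCorollary}]
Divide (\ref{HOFromWhittaker}) by its value at $\lambda=0$. This writes $\G(\lambda)F_\lambda(x)/(\G(0)F_0(x))$ as the average of $\psi_\lambda/\psi_0$ under a probability measure, and likewise for $y$. By (W3), the product of the two is again such an average. Dividing (\ref{WhittakerFromHO}) by its value at $\lambda=0$ writes each $\psi_\lambda(w)/\psi_0(w)$ as an average of $F_\lambda/F_0$. None of these probability measures depends on $\lambda$, and their composition is $\pi_{x,y}$.
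\end{proof}

\section{Proofs of auxiliary results}\label{auxiliary}

\begin{proof}[Proof of Proposition \ref{changeofvariables}]
We use repeatedly that a matrix with nonzero trailing principal minors is uniquely, and smoothly, a product $\bs K\bs n$ with $\bs K$ invertible upper triangular and $\bs n\in\cN$.

\medskip\noindent\textit{Step 1: the triangular form.}
Let $\bs H\in\cH$ and $\bs A=\diag(a_1,\dots,a_N)$. By (T2), the matrix of eigenvectors factors as $\bs n\bs b$, with $\bs n\in\cN$ and $\bs b$ upper triangular. Then $\bs T=\bs n^{-1}\bs H\bs n=\bs b\bs A\bs b^{-1}$ is upper triangular with diagonal $a$. For any $\bs n\in\cN$ with this property and each $j$, the first $j$ columns of $\bs n$ span the same space as the first $j$ eigenvectors. This determines $\bs n$, so $\bs T$ is unique. The eigenvalues are simple, so $\bs T$ and $q$ are smooth functions of $\bs H$.

\medskip\noindent\textit{Step 2: recovering $\bs H$ from $(\bs T,q)$.}
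Let $\bs T$ be any upper triangular matrix with diagonal $a_1>\dots>a_N>0$. Write $\bs T=\bs\ell^{-1}\bs A\bs\ell$, with $\bs\ell$ upper triangular with unit diagonal, and put $u_i=\ell_{iN}$. Then $u_N=1$ and
\begin{align}\label{Krylovu}
\det(\bs T^{N-1}\bs e,\dots,\bs T\bs e,\bs e)=\Delta_N(a)\prod_iu_i .
\end{align}
Call $\bs T$ \textit{regular} if all $u_i\ne0$. The relation $\bs\ell\bs T=\bs A\bs\ell$ reads $(a_i-a_j)\ell_{ij}=\sum_{i\le r<j}\ell_{ir}T_{rj}$ for $i<j$. By induction on $j$, all $u_i$ are positive when $\bs T\in\cP^+$.

Every $\bs n\in\cN$ fixes $\bs e$. So by (\ref{weights}), the weights of $\bs H=\bs n\bs T\bs n^{-1}$ are
\begin{align}\label{weightsformula}
q_i=(\bs e^T\bs n\bs\ell^{-1})_i\,u_i .
\end{align}
In particular, the matrix $\bs T$ of Step 1 is regular, since its weights are positive.

Fix a regular $\bs T$, and let $\bs V$ be the Vandermonde matrix $V_{ki}=a_i^{N-k}$. Let $\bs K(\bs H)$ be the matrix whose $k$-th row is $\bs e^T\bs H^{N-k}$. For $\bs H=\bs n\bs T\bs n^{-1}$, formula (\ref{weightsformula}) gives
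\begin{align}\label{factorization}
\bs K(\bs H)\,\bs n=\bs R(q),\qquad\textnormal{where }\ \bs R(q)=\bs V\diag(q_i/u_i)\,\bs\ell .
\end{align}
If $\bs H$ is Hessenberg, then $\bs K(\bs H)$ is upper triangular with $k$-th diagonal entry $h_k\cdots h_{N-1}$. Taking determinants,
\begin{align}\label{determinants}
\prod_kh_k^k=\Delta_N(a)\prod_i\frac{q_i}{u_i}.
\end{align}
For $\bs H\in\cH$, uniqueness of the factorization (\ref{factorization}) shows that $(\bs T,q)$ determines $\bs n$, and hence $\bs H$. So our map is injective.

Conversely, let $q\in\Sx$ be such that $\bs R(q)$ has nonzero trailing principal minors. Write $\bs R(q)=\bs K\bs n$ and define $\bs H(q)=\bs n\bs T\bs n^{-1}$. Multiplication by $\bs T$ on the right sends row $k$ of $\bs R(q)$ to row $k-1$, for $k\ge2$. So $\bs R(q)\bs T=\bs C\bs R(q)$, where the companion matrix $\bs C$ has ones on the subdiagonal and its other nonzero entries in the first row. Hence $\bs H(q)=\bs K^{-1}\bs C\bs K$ is Hessenberg, with
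\begin{align}\label{hfromK}
h_k=K_{kk}/K_{k+1,k+1}.
\end{align}
Also $K_{NN}=R(q)_{NN}=\sum_iq_i=1$, so $\bs e^T\bs n=\bs e^T\bs R(q)$. By (\ref{weightsformula}), the weights of $\bs H(q)$ are $q$.

\medskip\noindent\textit{Step 3: positivity does not depend on $q$.}
For regular $\bs T$, let $\Sx(\bs T)$ be the set of $q\in\Sx$ for which $\bs H(q)$ is defined and lies in $\cH$. This set is open. We claim that it is also closed in $\Sx$.

Let $q^r\in\Sx(\bs T)$ converge to $q\in\Sx$, and write $\bs H(q^r)=\bs U^{(r)}\bs L(\gamma^r)$. These matrices are conjugate to one another under $\cN$. By Lemma \ref{potential}, neither $\sh(\bs U^{(r)})$ nor
\begin{align*}
f(\bs H(q^r))=\cE(\bs U^{(r)})+\sum_k\gamma^r_k
\end{align*}
depends on $r$. Now $\cE\le e^c$ implies $z_{k+1,j+1}-c\le z_{k,j}\le z_{k+1,j}+c$. Thus
\begin{align}\label{compact}
\{\bs U\in\cP_w:\cE(\bs U)\le e^c\}\ \textnormal{ is compact for all }w\textnormal{ and }c.
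\end{align}
Along a subsequence we therefore have $\bs U^{(r)}\to\bs U\in\cP$ and $\gamma^r\to\gamma\in[0,\infty)^{N-1}$. The right side of (\ref{determinants}) has a nonzero limit, so all $\gamma_k>0$ by (\ref{subdiagonal}). Hence $\bs H=\bs U\bs L(\gamma)$ lies in $\cH$ and $\bs K(\bs H)$ is invertible. By (\ref{factorization}), the conjugating matrices converge to $\bs n=\bs K(\bs H)^{-1}\bs R(q)\in\cN$. So $\bs H(q)$ is defined and equals $\bs H$, which proves the claim.

Since $\Sx$ is connected, $\Sx(\bs T)$ is either empty or all of $\Sx$.

\medskip\noindent\textit{Step 4: the range of the map.}
Fix a regular $\bs T$. Let $q^\varepsilon\in\Sx$ be proportional to $(\varepsilon^{N-1},\dots,\varepsilon,1)$, and put $\bs D_\varepsilon=\diag(q^\varepsilon_i/u_i)$. The trailing principal minors of $\bs V$ are positive Vandermonde determinants. So $\bs V=\bs K_0\bs n_0$, with $\bs n_0\in\cN$ and $\bs K_0$ upper triangular with positive diagonal, and
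\begin{align*}
\bs R(q^\varepsilon)=\bs K_0\bs D_\varepsilon\,\big(\bs D_\varepsilon^{-1}\bs n_0\bs D_\varepsilon\big)\bs\ell .
\end{align*}
For $i>j$, the $(i,j)$ entry of $\bs D_\varepsilon^{-1}\bs n_0\bs D_\varepsilon$ is $O(\varepsilon^{i-j})$. Hence, for small $\varepsilon$, we can write $(\bs D_\varepsilon^{-1}\bs n_0\bs D_\varepsilon)\bs\ell=\bs\ell_\varepsilon\bs n_\varepsilon$, where $\bs\ell_\varepsilon\to\bs\ell$ is upper triangular and $\bs n_\varepsilon\to\bs I$ in $\cN$. So $\bs H(q^\varepsilon)$ is defined, with $\bs K=\bs K_0\bs D_\varepsilon\bs\ell_\varepsilon$, and $\bs H(q^\varepsilon)\to\bs T$. In particular
\begin{align*}
\bs H(q^\varepsilon)=\bs U^{(\varepsilon)}\bs L(\gamma^\varepsilon),\qquad\textnormal{with }\bs U^{(\varepsilon)}\to\bs T\textnormal{ upper triangular and }\gamma^\varepsilon\to0 .
\end{align*}

Suppose that $\bs T$ comes from some $\bs H\in\cH$. Then $\Sx(\bs T)$ is not empty, so it equals $\Sx$. As in Step 3, the $\bs U^{(\varepsilon)}$ stay in one of the compact sets (\ref{compact}). Therefore $\bs T\in\cP^+$.

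Suppose conversely that $\bs T\in\cP^+$. Then $\bs U^{(\varepsilon)}\in\cP$ for small $\varepsilon$. All $u_i$ are positive, so $\bs K$ has positive diagonal, and all $\gamma_k^\varepsilon>0$ by (\ref{hfromK}) and (\ref{subdiagonal}). Thus $q^\varepsilon\in\Sx(\bs T)$, and $\Sx(\bs T)=\Sx$.

We have shown that $\bs H\mapsto(\bs T,q)$ is a bijection of $\cH$ onto $\cP^+\times\Sx$. Its inverse, constructed in Step 2, is smooth. The identities (\ref{conserved}) follow from Lemma \ref{potential}, and (\ref{productformula}) follows from (\ref{Krylovu}) and (\ref{determinants}).

\medskip\noindent\textit{Step 5: the Jacobian.}
Below, $d\bs H$, $d\bs T$, $d\bs n$ and so on denote Lebesgue measure in the free entries. On $\cN$ this is a two-sided Haar measure. Let $\cN'\subset\cN$ be the subgroup of matrices with last row $\bs e^T$. The space $\cH\times\cN'$ has dimension $N^2$, and we compute in two ways the Jacobian of
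\begin{align*}
(\bs H,\bs n')\mapsto\bs M=\bs n'\bs H\bs n'^{-1}.
\end{align*}
We write $\bs E_{ij}$ for the matrix units and call $i-j$ the depth of the position $(i,j)$.

Conjugation by a fixed matrix has determinant one. So the Jacobian is the absolute determinant of the map $\bs\eta\mapsto[\bs\eta,\bs H]$, from the span of the $\bs E_{ij}$ with $j<i<N$ to matrices modulo Hessenberg matrices. With $h_0=0$, we have
\begin{align*}
[\bs E_{ij},\bs H]=-h_i\bs E_{i+1,j}+h_{j-1}\bs E_{i,j-1}+\big(\textnormal{terms of depth at most }i-j\big).
\end{align*}
Match $\bs E_{ij}$ with $\bs E_{i+1,j}$, and order positions by depth and then by column. The map is then triangular, and
\begin{align}\label{firstJacobian}
d\bs M=\prod_{i=1}^{N-1}h_i^{i-1}\,d\bs H\,d\bs n' .
\end{align}

On the other hand, if $\bs H=\bs n\bs T\bs n^{-1}$ then $\bs M=\tilde{\bs n}\bs T\tilde{\bs n}^{-1}$ with $\tilde{\bs n}=\bs n'\bs n$. For $i>j$, the commutator $[\bs E_{ij},\bs T]$ is $(a_j-a_i)\bs E_{ij}$ plus terms of smaller depth. Hence $d\bs M=\Delta_N(a)\,d\bs T\,d\tilde{\bs n}$. The last row $y=(y_1,\dots,y_{N-1},1)$ of $\tilde{\bs n}$ equals that of $\bs n$. By (\ref{weightsformula}), $q_i=(y\bs\ell^{-1})_iu_i$, so for fixed $\bs T$ we have $dq=\prod_iu_i\,dy$. For fixed $(\bs T,q)$, the leading block of $\tilde{\bs n}$ is a right translate of that of $\bs n'$. Therefore
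\begin{align}\label{secondJacobian}
d\bs M=\frac{\Delta_N(a)}{\prod_iu_i}\,d\bs T\,dq\,d\bs n' .
\end{align}
Comparing (\ref{firstJacobian}) with (\ref{secondJacobian}) and dividing by (\ref{determinants}), we get
\begin{align*}
\frac{d\bs H}{\prod_kh_k}=d\bs T\,\frac{dq}{\prod_iq_i}.
\end{align*}

It remains to pass to the variables $z_{k,j}$. Taking the columns from last to first, the map $(\bs U,\gamma)\mapsto\bs H$ is triangular with Jacobian $\prod_kU_{k+1,k+1}$. So $d\bs H/\prod_kh_k=d\bs U\prod_kd\gamma_k/\gamma_k$. Next, $\tau_{k,j}$ involves only the entries $U_{il}$ with $i\le j$ and $l\le k$, and $\partial\tau_{k,j}/\partial U_{jk}=\tau_{k-1,j-1}$. Hence
\begin{align*}
dm(\bs U)=\prod_{j\le k\le N}\frac{d\tau_{k,j}}{\tau_{k,j}}=\frac{d\bs U}{\prod_j\tau_{N,j}(\bs U)},
\end{align*}
and the same holds for $\bs T$. Since $\tau_{N,j}(\bs T)=\tau_{N,j}(\bs U)$, we obtain (\ref{Jacobian}) with $m$ in place of $m_w$. This is a pointwise identity for the Jacobian of a diffeomorphism which leaves the coordinates $\sh$ unchanged. That Jacobian equals the Jacobian of the restriction to $\{\sh=w\}$, so (\ref{Jacobian}) holds for every $w$.
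\end{proof}

\begin{proof}[Proof of Proposition \ref{independence}]
The law of $(\bs U,\gamma)$ is
\begin{align*}
\frac{1}{\psi_\rho(w)\prod_{k=1}^{N-1}\Gamma(k\theta)}\;e^{-\langle\rho,\dg(\bs U)\rangle}\prod_k\gamma_k^{k\theta}\;e^{-\cE(\bs U)-\sum_k\gamma_k}\;dm_w(\bs U)\prod_k\frac{d\gamma_k}{\gamma_k}.
\end{align*}
We have $-\rho_{k+1}=k\theta-\frac{\theta(N-1)}2$ and $\det\bs U=\det\bs T$. Also $\Delta_N(a)^{2\theta}=\delta(\dg(\bs T))\det(\bs T)^{\theta(N-1)}$. So by (\ref{subdiagonal}) and (\ref{productformula}),
\begin{align*}
e^{-\langle\rho,\dg(\bs U)\rangle}\prod_k\gamma_k^{k\theta}=\det(\bs U)^{-\frac{\theta(N-1)}2}\prod_kh_k^{k\theta}=\delta\big(\dg(\bs T)\big)\,\kappa(\bs T)^{-\theta}\prod_iq_i^\theta .
\end{align*}
By (\ref{conserved}) and (\ref{Jacobian}), the law of $(\bs T,q)$ on $\cP_w^+\times\Sx$ is therefore
\begin{align*}
\frac{\delta(\dg(\bs T))\,\kappa(\bs T)^{-\theta}e^{-\cE(\bs T)}}{\psi_\rho(w)\prod_{k=1}^{N-1}\Gamma(k\theta)}\,dm_w(\bs T)\;\prod_{i=1}^Nq_i^{\theta-1}dq .
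\end{align*}
This is a product measure. The integral over $q$ is $\Gamma(\theta)^N/\Gamma(N\theta)$, which gives the constant in (\ref{lawofT}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{potential}]
Let $\tau'_{k,j}$ be the minor obtained from $\tau_{k,j}$ by replacing row $j$ with row $j+1$. Let $\tau''_{k,j}$ be the minor obtained from it by replacing column $k-j+1$ with column $k-j$, and put $\tau''_{k,0}=0$. Define
\begin{align*}
f=\sum_{j=1}^{N-1}\frac{\tau'_{N,j}+\tau''_{N,j}}{\tau_{N,j}} .
\end{align*}
Multiplication by $\bs n\in\cN$ on the left adds to each row a combination of earlier rows. It leaves $\tau_{N,j}$ and $\tau''_{N,j}$ unchanged, and adds $n_{j+1,j}\tau_{N,j}$ to $\tau'_{N,j}$. Multiplication by $\bs n'\in\cN$ on the right adds to each column a combination of later columns. It leaves $\tau_{N,j}$ and $\tau'_{N,j}$ unchanged, and adds $n'_{N-j+1,N-j}\tau_{N,j}$ to $\tau''_{N,j}$. This proves the two transformation rules.

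For $1\le j<k\le N$, the Desnanot-Jacobi identity and the three-term Pl\"ucker relation for flag minors give
\begin{align*}
\tau'_{k,j}\tau_{k-1,j}-\tau'_{k-1,j}\tau_{k,j}&=\tau_{k,j+1}\tau_{k-1,j-1},\\
\tau''_{k,j}\tau_{k-1,j-1}-\tau''_{k-1,j-1}\tau_{k,j}&=\tau_{k-1,j}\tau_{k,j-1}.
\end{align*}
On $\cP$ these become
\begin{align*}
\frac{\tau'_{k,j}}{\tau_{k,j}}-\frac{\tau'_{k-1,j}}{\tau_{k-1,j}}=e^{z_{k,j+1}-z_{k-1,j}},\qquad
\frac{\tau''_{k,j}}{\tau_{k,j}}-\frac{\tau''_{k-1,j-1}}{\tau_{k-1,j-1}}=e^{z_{k-1,j}-z_{k,j}}.
\end{align*}
Sum over $1\le j<k\le N$. The right sides add up to $\cE$. The left sides telescope to $f$, because $\tau'_{j,j}=0$ for an upper triangular matrix and $\tau''_{k,0}=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Krylov}]
Put $v_j=\bs U^j\bs e\wedge\dots\wedge\bs U\bs e\wedge\bs e$, so that $v_j=\big((\wedge^j\bs U)v_{j-1}\big)\wedge\bs e$. Expand in the standard basis of each exterior power. No signs appear, since $\bs e$ is the last basis vector, and we get
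\begin{align*}
\det\big(\bs U^{N-1}\bs e,\dots,\bs U\bs e,\bs e\big)=\sum_{I_1,\dots,I_{N-1}}\ \prod_{j=1}^{N-1}\det\bs U_{I_j,\,I_{j-1}\cup\{N\}} .
\end{align*}
Here $I_0=\emptyset$, the set $I_j$ runs over the $j$-element subsets of $\{1,\dots,N-1\}$, and $\bs U_{I,J}$ is the submatrix with rows $I$ and columns $J$. On $\cP$ every term is nonnegative. The term with $I_j=\{1,\dots,j\}$ has factors $U_{11}\cdots U_{j-1,j-1}U_{jN}$, so it is positive.

By the Karlin-McGregor formula, each minor of $\bs U_t$ is an integral over families of non-intersecting paths, as in \cite[Proposition 3.1]{OConnellRSK}. The integrand is the exponential of a sum of at most $N^2$ increments of $B$, and the domain of integration does not depend on $B$. Also $\det\bs U_t=e^{\sum_iB_i(t)}$. Hence $\kappa(\bs U_t)=\int e^{l(B)}\nu(dl)$, where $\nu$ is a nonzero finite positive measure on linear functionals whose norms are bounded in terms of $N$. So $\log\kappa(\bs U_t)$ is Lipschitz in $B$, and it is convex by H\"older's inequality.
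\end{proof}

\end{document}
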